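# Sharp rates for the loss of smoothness in global solutions of the Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast global smooth solutions of the Camassa–Holm equation with nonnegative momentum develop small scales. The growth exponent of every Sobolev norm of order greater than 3/2 is expressed through one eigenvalue and the spatial decay rate of the initial momentum. For analytic data we obtain the optimal exponential lower bound for the radius of spatial analyticity. For data with an exponential tail we find the exact asymptotics of this radius and of the Sobolev norms, constants included.

## 1. Introduction

The Camassa–Holm equation [3] can be written in terms of the momentum $m$ as

$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx}.\tag{1.1}$$

Smooth solutions may break in finite time, but they do not if the momentum has one sign. We consider the following initial data.

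**Definition 1.1.** The set $\mathcal M$ consists of all smooth functions $m_0\ge0$ on $\mathbb R$, not identically zero, whose derivatives of all orders $k\geq 0$ are integrable. For $m_0\in\mathcal M$ we put

$$c=\frac12\sup_{0\ne h\in H^1(\mathbb R)}\frac{\int m_0h^2\,dx}{\int (h'^2+\frac14h^2)\,dx}.$$

We say that $m_0$ has *decay rate* $\beta\in[0,\infty]$ if $-x^{-1}\log m_0(x)\to\beta$ as $x\to+\infty$. In this case we set

$$\gamma=\frac{\beta}{1+\beta}\in[0,1].$$

We call $m_0$ *analytic* if it has a bounded holomorphic extension to a strip around $\mathbb R$.

Each $m_0\in\mathcal M$ gives rise to a unique solution $u$ that lies in $C^1([0,\infty);H^s)$ for all $s$; see [4, 11]. Its momentum stays nonnegative, and $M=\int m\,dx=\int u\,dx$ and the $H^1$ norm are conserved. Eckhardt and Teschl [8] proved that the solution splits into a train of peaked solitons, as predicted by McKean [12]. The fastest of these has speed $c$. Corners therefore form in infinite time, and the problem is to determine how fast.

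For Sobolev norms, the energy method gives $\|u(t)\|_{H^s}\le Ce^{Ct}$. The result of [8] implies that these norms are unbounded when $s>3/2$, but it provides no rate.

For analytic data, one studies the *radius of analyticity* $r(t)$. This is the supremum of all $r$ such that $u(t,\cdot)$ extends holomorphically to $|\operatorname{Im}x|<r$. Barostichi, Himonas and Petronilho [1] obtained a doubly exponential lower bound for $r(t)$. Himonas and Petronilho [9] improved it to a bound of the form

$$r(t)\ge C^{-1}(1+t)^{-1}\exp(-C\|u_0\|_{H^1}t).$$

We know of no better estimate, and of no upper bound for $r(t)$.

We will show in Theorem 4.1 that for all data with a decay rate,

$$\lim_{t\to\infty}\frac{\log\|u(t)\|_{H^s}}{t}=\Bigl(s-\frac32\Bigr)\gamma c,\qquad s>\frac32.\tag{1.2}$$

If the data are also analytic, then by Theorem 4.3,

$$r(t)\ge e^{-\gamma ct-o(t)}.\tag{1.3}$$

The exponent in (1.3) is optimal for every $\beta\in(0,\infty)$. Indeed, if $m_0(z)\sim\alpha e^{-\beta z}$ in a half-strip, then Theorem 5.4 gives

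$$r(t)\sim\frac{2\sin\pi\gamma}{\gamma(1-\gamma^2)}\,\ell(t),\qquad \ell(t)=\frac{\alpha}{2c(1+\beta)^2}\Bigl(\frac{1+\beta}{\alpha\kappa^2}\Bigr)^{\gamma}e^{-\gamma ct},\tag{1.4}$$

where $\kappa$ is a norming constant defined in Section 2. Without this assumption on the tail, we prove a matching upper bound only for strips on which $u$ obeys a fixed bound. Momenta that change sign are not treated.

**Remark 1.2.** Here are three examples.

(i) For every nonzero, nonnegative $m_0\in C_c^\infty(\mathbb R)$ one has $\|u(t)\|_{H^s}=e^{(s-3/2)ct+o(t)}$.

(ii) For $m_0(x)=(1+x^2)^{-1}$, neither the Sobolev norms nor $1/r(t)$ grow exponentially.

(iii) For $m_0(x)=\operatorname{sech}^2(x/2)$ one has $c=\beta=1$, $\alpha=4$ and $\kappa^2=3/2$. Hence $r(t)\sim\frac{8}{3\sqrt3}e^{-t/2}$.

Section 2 uses the linear evolution of the spectral data to locate the momentum. Section 3 contains the main estimate: as a function of the Lagrangian label, the solution loses smoothness only at a subexponential rate. We prove (1.2) and (1.3) in Section 4. In Section 5 we resolve the crest of the fastest soliton and obtain (1.4).

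**Notation.** Constants $C$ may depend on $m_0$ and on fixed auxiliary parameters, but not on time or position. Terms $o(1)$ and $o(t)$ refer to $t\to\infty$. The Fourier transform is unitary, and $\|h\|_{H^s}^2=\int(1+\xi^2)^s|\hat h|^2d\xi$. We write $x_+=\max(x,0)$.

## 2. The spectral data

Fix $m_0\in\mathcal M$. Define $X(t,a)$ by $X_t=u(t,X)$ and $X(0,a)=a$, and put

$$J=X_a,\qquad U=u(t,X),\qquad V=u_x(t,X).$$

Equation (1.1) says that $m(t,X)J^2=m_0$. Since $u=\frac12e^{-|\cdot|}*m$, the functions

$$p=\frac{U-V}2=\frac12\int_{-\infty}^Xe^{y-X}m\,dy,\qquad q=\frac{U+V}2=\frac12\int_X^\infty e^{X-y}m\,dy$$

are nonnegative. Thus $|V|\le U$, and

$$\log J=\int_0^tV\,d\tau=a-X+2Q,\qquad Q=\int_0^tq\,d\tau\ge0.\tag{2.1}$$

Let $w=\sqrt{m_0/J}$, and let $L(t)$ and $S(t)$ be the operators on $L^2(\mathbb R)$ with kernels

$$L(a,b)=\tfrac12w(a)e^{-|X(a)-X(b)|/2}w(b),\qquad S(a,b)=\tfrac12\operatorname{sgn}(a-b)L(a,b).$$

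A change of variables shows that $L$ is unitarily equivalent to $\frac12\sqrt m\,(\frac14-\partial_x^2)^{-1}\sqrt m$. It is nonnegative with trace $M/2$, and $\|L(0)\|=c$.

The Lax equation and the factorization below are those of the Toda flow [6]. They were applied to (1.1) by Li [10], and related determinant formulas are due to McKean [12]. We include the short proofs.

**Lemma 2.1.** *One has $L_t=SL-LS$. Hence $L(t)=O(t)L(0)O(t)^*$, where $O$ is the unitary solution of $O_t=SO$, $O(0)=I$.*

*Proof.* Put $f=we^{X/2}$ and $g=we^{-X/2}$. Then $f_t=pf$, $g_t=-qg$ and

$$p=\frac{e^{-X}}2\int_{-\infty}^af^2,\qquad q=\frac{e^{X}}2\int_a^\infty g^2.\tag{2.2}$$

For $a<b$ we have $L(a,b)=\frac12f(a)g(b)$, so that $L_t(a,b)=(p(a)-q(b))L(a,b)$. By (2.2), this equals

$$\int_{-\infty}^aL(a,y)L(y,b)\,dy-\int_b^\infty L(a,y)L(y,b)\,dy=(SL-LS)(a,b).$$

Both kernels are symmetric, and the derivative exists in the Hilbert–Schmidt norm by dominated convergence. ∎

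The nonzero eigenvalues of $L$ are therefore independent of time. Its normalized eigenfunctions are $\psi_n(t)=O(t)\psi_n(0)=w\,\varphi_n(t,X)$, where $\varphi_n\in H^1(\mathbb R)$ satisfies

$$-\varphi_n''+\tfrac14\varphi_n=\frac{m\varphi_n}{2c_n},\qquad\int m\varphi_n^2\,dx=1.$$

As usual for such a Sturm–Liouville problem, the eigenvalues $c=c_1>c_2>\dots$ are simple and we may take $\varphi_1>0$. Since $m$ is integrable, there are numbers $\kappa_n(t)\neq0$ such that

$$e^{x/2}\varphi_n(x)=\kappa_n-\frac1{2c_n}\int_x^\infty(1-e^{x-y})\,m(y)\,e^{y/2}\varphi_n(y)\,dy.\tag{2.3}$$

These norming constants evolve according to the well-known law [2]

$$\kappa_n(t)^2=\kappa_n(0)^2e^{c_nt}.$$

In our notation, it follows from $2c_n\kappa_n=\int f\psi_n$ and $\partial_t\psi_n(a)=\frac{c_n}2\psi_n(a)-\int_a^\infty L(a,b)\psi_n(b)\,db$, together with (2.2). We write $\kappa=\kappa_1(0)$. Gronwall's inequality applied to (2.3) gives

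$$\varphi_n(t,x)^2\le C_ne^{c_nt-x}.\tag{2.4}$$

Expansions of $u$ in squared eigenfunctions go back to [5]. For a two-sided version of the next bound on $u$, see [7, Lemma 4.3].

**Lemma 2.2.** *One has*

$$u=2\sum_nc_n^2\varphi_n^2,\qquad 2\sum_nc_n\varphi_n^2\le1.\tag{2.5}$$

*In particular, $0\le u\le c$ and $e^{-ct}\le J\le e^{ct}$. Moreover, for every $k\geq1$,*

$$J(t,a)^{-1}\le e^{c_{k+1}t}+C_ke^{ct-a}.\tag{2.6}$$

*Proof.* The function $\sqrt m\,e^{-|x-\cdot|/2}$ has squared norm $2u(x)$. It is orthogonal to the kernel of $\sqrt m(\frac14-\partial_x^2)^{-1}\sqrt m$, and its inner product with $\sqrt m\varphi_n$ is $2c_n\varphi_n(x)$. Parseval's identity gives the first formula.

The functions $\sqrt{2c_n}\varphi_n$ are orthonormal for the form $\int(h'^2+\frac14h^2)$, for which point evaluation has norm one. Bessel's inequality gives the second formula.

By (2.4) and (2.5),

$$\partial_te^X=Ue^X\le C_ke^{ct}+c_{k+1}e^X.$$

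Thus $e^X\le e^{a+c_{k+1}t}+C_ke^{ct}$. Now (2.6) follows because $J^{-1}\le e^{X-a}$ by (2.1). ∎

Let $P_a$ be the projection onto $L^2(a,\infty)$, and define

$$\mu(t,a)=\operatorname{tr}P_aL(t)P_a=\frac12\int_{X(t,a)}^\infty m\,dx.$$

Since $m_t+(um)_x=-\frac12(u^2-u_x^2)_x$, we have $\mu_t=pq\ge0$.

**Proposition 2.3.** *For all $t>0$ and $a\in\mathbb R$,*

$$t\mu(t,a)\ge\int_0^t\mu(\tau,a)\,d\tau=\log\det\bigl(I+P_a(e^{tL(0)}-I)P_a\bigr).$$

*Proof.* The operator $T=Oe^{tL(0)/2}$ satisfies $T_t=(S+\frac12L)T$. The kernel of $S+\frac12L$ vanishes when its first argument is smaller than its second. Hence $T$ restricts to an invertible operator $\tilde T$ on $L^2(a,\infty)$. On this space,

$$\tilde T^*\tilde T=P_ae^{tL(0)}P_a,\qquad \partial_t(\tilde T^*\tilde T)=\tilde T^*P_aL(t)P_a\tilde T.$$

Therefore $\partial_t\log\det\tilde T^*\tilde T=\mu$. The inequality follows from $\mu_t\ge0$. ∎

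**Corollary 2.4.** *The following assertions hold:*

(i) *One has $t\mu(t,a)\ge ct+\log\|P_a\psi_1(0)\|^2$.*

(ii) *If $m_0$ does not vanish identically on $(a_0,\infty)$, then $J(t,a)\ge e^{-o(t)}$ uniformly for $a\le a_0$.*

*Proof.* The determinant is at least $\|P_ae^{tL(0)}P_a\|\ge e^{ct}\|P_a\psi_1(0)\|^2$, which gives (i).

For $a=a_0$, it is also at least $\prod_{n\le k}(e^{c_nt}-1)$ times the Gram determinant of $P_{a_0}\psi_1(0),\dots,P_{a_0}\psi_k(0)$. This Gram determinant is positive. Indeed, on an interval where $m_0>0$, the $\varphi_n$ are eigenfunctions of $m_0^{-1}(\frac14-\partial_x^2)$ with distinct eigenvalues.

As $k$ is arbitrary, $\mu(t,a_0)\to\sum c_n=M/2$. For $a\le a_0$ we obtain $-V\le p\le M/2-\mu(t,a_0)\to0$, and (ii) follows from (2.1). ∎

## 3. The Jacobian

The relation $u_{xx}=u-m$ takes the form

$$U_a=VJ,\qquad V_a=UJ-\frac{m_0}J,\qquad J=e^\Phi,\quad\Phi=\int_0^tV\,d\tau.\tag{3.1}$$

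This is a version of the associated Camassa–Holm equation [13] that remains meaningful where $m_0$ vanishes. Put

$$W=\int_0^t\frac{d\tau}J,\qquad N=\int_0^t\Bigl(UJ+\frac{m_0}J\Bigr)d\tau.$$

Then $N$ is nondecreasing in $t$, and

$$|\Phi_a|\le N,\qquad m_0W\le N,\qquad\int_{\mathbb R}N\,da=2Mt.\tag{3.2}$$

**Lemma 3.1.** *One has $N_a=m_0'W+\frac12\Phi_a^2+\frac12(J^2-1)$.*

*Proof.* Both sides vanish at $t=0$. By (3.1),

$$N_{at}=\frac{m_0'}J+\Phi_a\Bigl(UJ-\frac{m_0}J\Bigr)+VJ^2=m_0'W_t+\Phi_a\Phi_{at}+JJ_t.\qquad∎$$

Thus $N$ can decrease rapidly in $a$ only where $m_0$ does. This allows us to turn the integral bound in (3.2) into a pointwise bound.

**Proposition 3.2.** *One has $\sup_aN(t,a)\le e^{o(t)}$.*

*Proof.* The number $K=\sup_aN(t,a)$ is finite by Lemma 2.2. Suppose that $K\ge e^{\epsilon t}$ for some $\epsilon>0$ and arbitrarily large $t$. Fix an integer $d\geq2$ with $(d-1)\epsilon>c$, and put

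$$y_i=t^{2(2d)^i},\qquad 0\le i\le d+1.$$

Choose $a_0$ with $N(t,a_0)\ge K/2$. For $0\le y\le y_{d+1}$ and $a=a_0+y/K$, define

$$h(y)=m_0(a),\qquad\omega(y)=\frac{W(t,a)}K,\qquad v(y)=\frac{N(t,a)}K+\frac{1+2y}{K^2}.$$

Adding a small constant to the Taylor polynomial of $h$, we find a polynomial $\Pi$ of degree at most $d$ that is positive on $[0,y_{d+1}]$ and satisfies

$$|h-\Pi|+|h'-\Pi'|\le C(y_{d+1}/K)^{d+1}.$$

Since $\omega\le te^{ct}$, this error multiplied by $\omega$ is at most $K^{-2}$ for large $t$. Lemma 3.1 and (3.2) now give

$$v'\ge\Pi'\omega,\qquad v\ge\Pi\omega,\qquad|\omega'|\le\omega,\qquad v(0)\ge\tfrac12,\qquad\int_0^{y_{d+1}}v\le2Mt+1.\tag{3.3}$$

Let $z_j$ be the zeros of $\Pi$ and put $x_j=\operatorname{Re}z_j$. One of the $d+1$ intervals $(y_i,y_{i+1})$ contains no $x_j$. For this $i$, we claim that

$$v(y)\ge C^{-1}y_i^{-d},\qquad y_i+1\le y\le y_{i+1}/2.\tag{3.4}$$

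Let $B=\bigcup_j(x_j-1,x_j+1)$. Outside $B$, (3.3) implies

$$(\log v)'(y)\ge\min\Bigl(0,\frac{\Pi'(y)}{\Pi(y)}\Bigr)\ge-\sum_{x_j>y}\frac1{x_j-y}.$$

In the integral of the last sum over $[0,y_{i+1}/2]\setminus B$, a zero with $x_j\le y_i$ contributes at most $\log y_i$. Any other zero contributes at most $\log2$.

The set $B\cap[0,y_{i+1}/2]$ has at most $d$ components, each of length at most $2d$. Let $y'$ be the right endpoint of one of them. Then $|y'-z_j|\ge1$ for all $j$. Hence $|\Pi'|\le C\Pi(y')$ and $\omega\le e^{2d}\omega(y')$ on this component. By (3.3), we get $v\le Cv(y')$ there, so $v$ loses at most a constant factor across the component. This proves (3.4).

Since $y_{i+1}=y_i^{2d}$, we conclude that $\int v\ge C^{-1}y_i^d\ge C^{-1}t^2$. This contradicts (3.3) for large $t$. ∎

**Corollary 3.3.** *Fix $\epsilon>0$ and an integer $d\ge c/\epsilon$, and put $\delta=e^{-\epsilon t}$. For large $t$, all $\tau\le t$ and all $a$,*

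$$J(\tau,a)\le\frac{Ct}\delta,\qquad\sum_{k=0}^d\delta^k|m_0^{(k)}(a)|+\delta^{d+1}\le\frac C\delta J(\tau,a).\tag{3.5}$$

*Moreover, for each $k\ge0$ and uniformly in $a$,*

$$|(\partial_x^km)(t,X(t,a))|\le e^{o(t)}J(t,a)^{-k-1}.\tag{3.6}$$

*Proof.* By Proposition 3.2, the function $J(\tau,\cdot)$ varies by at most a factor $e$ on $[a,a+\delta]$. Its integral over this interval is at most $\delta+ct$, which gives the first bound.

Since $\int m_0J^{-1}da=M$, we also have $\int_a^{a+\delta}m_0\le eMJ(\tau,a)$. Taylor's formula and the equivalence of norms on polynomials of degree at most $d$ give

$$\sum_{k=0}^d\delta^k|m_0^{(k)}(a)|\le\frac C\delta\int_a^{a+\delta}m_0+C\delta^{d+1}.$$

As $\delta^{d+1}\le e^{-ct}\le J$, this proves (3.5).

Let $\mathcal A$ be the smallest algebra that contains $U$, $V$, $J$ and all $m_0^{(k)}/J$, and is closed under integration in time from zero. Since $\epsilon$ is arbitrary in (3.5), every element of $\mathcal A$ is bounded by $e^{o(t)}$ on $[0,t]\times\mathbb R$. By (3.1), the algebra contains $\Phi_a$ and is closed under $\partial_a$.

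The functions $h_k=J^{k+1}(\partial_x^km)(t,X)$ satisfy

$$h_0=m_0/J,\qquad h_{k+1}=\partial_ah_k-(k+1)\Phi_ah_k.$$

Hence they belong to $\mathcal A$, which proves (3.6). ∎

**Corollary 3.4.** *If $m_0$ has decay rate $\beta<\infty$, then uniformly in $a$,*

$$\log J(t,a)\ge-\min\{\beta a_+,(ct-a)_+\}-o(t).\tag{3.7}$$

*For every decay rate $\beta\in[0,\infty]$, one has $\inf_aJ(t,a)\ge e^{-\gamma ct-o(t)}$.*

*Proof.* Since $c_{k+1}\to0$, (2.6) gives $\log J\ge-(ct-a)_+-o(t)$. Choose $a_0\ge0$ such that $m_0>0$ on $[a_0,\infty)$. For $a_0\le a\le ct$, (3.5) gives

$$\log J\ge\log m_0(a)-o(t)\ge-\beta a-o(t).$$

The labels $a\le a_0$ are covered by Corollary 2.4(ii). This proves (3.7), in which the minimum is at most $\gamma ct$. For $\beta=\infty$, the last claim is the bound $J\ge e^{-ct}$. ∎

## 4. The exponential rates

**Theorem 4.1.** *If $m_0\in\mathcal M$ has decay rate $\beta\in[0,\infty]$, then for every $s>3/2$,*

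$$\|u(t)\|_{H^s}=\exp\bigl((s-\tfrac32)\gamma ct+o(t)\bigr).$$

*For arbitrary $m_0\in\mathcal M$, the upper bound holds with $\gamma=1$.*

*Proof.* Put $\Lambda=e^{\gamma ct}$, taking $\gamma=1$ if there is no decay rate. Then $J^{-1}\le\Lambda e^{o(t)}$, and (3.6) gives

$$\|\partial_x^km\|_{L^2}^2\le M\|\partial_x^{2k}m\|_{L^\infty}\le e^{o(t)}\Lambda^{2k+1}.$$

Take $k\ge s$. Splitting the frequencies at $\Lambda$ and using $|\hat m|\le M$, we obtain

$$\|u\|_{H^s}^2\le C\Lambda^{2s-3}+C\Lambda^{2s-4-2k}\|\partial_x^km\|_{L^2}^2\le e^{o(t)}\Lambda^{2s-3}.$$

If $\beta=0$, the lower bound follows from conservation of the $H^1$ norm. Otherwise, let $0<\beta'<\beta$ and $\gamma'=\beta'/(1+\beta')$. For large $t$, choose $a=a(t)$ with $\|P_a\psi_1(0)\|^2=e^{1-ct}$. By Corollary 2.4(i),

$$\int_{X(t,a)}^\infty m\,dx\ge\frac2t.$$

The labels $a(t)$ are bounded from below, so $\varphi_1(0,x)^2\ge C^{-1}e^{-x}$ for $x\ge a(t)$. Hence $\int_a^\infty e^{-x}m_0\,dx\le Ce^{-ct}$. Put $y=(1-\gamma')ct$. We use the Cauchy–Schwarz inequality to the left of $y$ and the bound $m_0\le Ce^{-\beta'x}$ to the right of $y$. This gives

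$$\int_{X(t,a)}^\infty\sqrt m\,dx=\int_a^\infty\sqrt{m_0}\,dx\le Ce^{(y-ct)/2}+Ce^{-\beta'y/2}\le Ce^{-\gamma'ct/2}.$$

Hölder's inequality $(\int m)^3\le(\int\sqrt m)^2\int m^2$ on this half-line now yields

$$\|u(t)\|_{H^2}^2=\|m\|_{L^2}^2\ge C^{-1}t^{-3}e^{\gamma'ct}.$$

Letting $\beta'\to\beta$ proves the lower bound for $s=2$.

For any other $s>3/2$, choose $s'>3/2$ on the opposite side of $2$. Interpolating $H^2$ between $H^s$ and $H^{s'}$, and using the upper bound for $s'$, gives the lower bound for $s$. ∎

To treat analyticity, we read (3.1) as an ordinary differential equation in the label.

**Lemma 4.2.** *Let $m_0\in\mathcal M$ be analytic and $\epsilon>0$. For large $t$ and all $a$, the function $u(t,\cdot)$ is holomorphic and bounded by $c+1$ in the disc with center $X(t,a)$ and radius $e^{-2\epsilon t}J(t,a)$.*

*Proof.* Let $\delta=e^{-\epsilon t}$. By (3.5) and Taylor's formula,

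$$|m_0(z)|\le C\delta^{-1}J(\tau,a),\qquad |z-a|\le\delta,\quad\tau\le t.$$

Regard (3.1) as an equation for $z\mapsto(U,V)(\cdot,z)$ in the complex Banach space $C[0,t]^2$. On the ball of radius $1/t$ around $(U,V)(\cdot,a)$, we have $|\Phi-\Phi(\cdot,a)|\le1$. The right-hand side is holomorphic there and bounded by $Ct/\delta$.

By Cauchy's existence theorem, there is a holomorphic solution with values in this ball for $|z-a|<\rho=\delta/(Ct^2)$. By uniqueness, it agrees with the given solution for real $z$.

Extend $X(t,\cdot)$ by integrating $e^\Phi$. Then

$$\operatorname{Re}X_z\ge e^{-1}\cos(1)J(t,a)\ge J(t,a)/6.$$

Thus $X(t,\cdot)$ is injective on the disc, and its image contains the disc of radius $\rho J(t,a)/6$ around $X(t,a)$. The required extension is $U\circ X^{-1}$. ∎

Let $r_*(t)\le r(t)$ be the supremum of all $r\le1$ such that $u(t,\cdot)$ is holomorphic and bounded by $c+1$ for $|\operatorname{Im}x|<r$.

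**Theorem 4.3.** *If $m_0\in\mathcal M$ is analytic, then $r(t)\ge e^{-ct-o(t)}$. If it also has decay rate $\beta\in[0,\infty]$, then*

$$r(t)\ge r_*(t)=e^{-\gamma ct+o(t)}.$$

*Proof.* The lower bounds follow from Lemma 4.2, combined with Lemma 2.2 and Corollary 3.4 respectively. Conversely, Cauchy's estimates give

$$\|\partial_x^km\|_{L^2}^2\le M\|\partial_x^{2k}m\|_{L^\infty}\le C_kr_*(t)^{-2k-2}.$$

By Theorem 4.1, it follows that $r_*(t)^{2k+2}\le e^{-(2k+1)\gamma ct+o(t)}$. It remains to let $k\to\infty$. ∎

## 5. The leading crest

Throughout this section, $m_0\in\mathcal M$ is analytic. We also assume that it extends holomorphically to a half-strip $\operatorname{Re}z>x_0$, $|\operatorname{Im}z|<\pi$, in which

$$e^{\beta z}m_0(z)\to\alpha\quad\text{uniformly as }\operatorname{Re}z\to\infty,\qquad\alpha,\beta\in(0,\infty).\tag{5.1}$$

For a large time $t$, define two labels $a_*$, $b$ and a rescaled complex label $\zeta$ by

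$$(1+\beta)e^{(1+\beta)a_*}=\alpha\kappa^2e^{ct},\qquad b=\frac{a_*+ct}2,\qquad z=a_*+\frac\zeta{1+\beta}.$$

Then $a_*=(1-\gamma)ct+O(1)$, and the length in (1.4) satisfies

$$\ell(t)=\frac{\alpha e^{-\beta a_*}}{2c(1+\beta)^2}=\frac{e^{a_*-ct}}{2c\kappa^2(1+\beta)}.\tag{5.2}$$

For $0\le\tau\le t$, put

$$Y_0(\tau)=e^{X(\tau,b)},\qquad\sigma(\tau)=\int_0^\tau Y_0,\qquad\nu(z)=\frac12\int_z^{\infty}e^{-y}m_0(y)\,dy,$$

where the last integral runs along a horizontal ray.

**Lemma 5.1.** *One has $Y_0(t)\sim2c\kappa^2e^{ct}$ and $\sigma(t)\sim2\kappa^2e^{ct}$.*

*Proof.* By (2.6) with $k$ large, for all $\tau\le t$,

$$\mu(\tau,b)\le\mu(t,b)\le C\int_b^\infty e^{-\beta a}\bigl(e^{c_{k+1}t}+e^{ct-a}\bigr)da=o(1).$$

We insert (2.5) into $Y_0'=UY_0$, using (2.3) for the first term and (2.4) for the terms $2\le n\le k$. This gives

$$Y_0'=(2c^2\kappa^2+o(1))e^{c\tau}+\varrho,\qquad0\le\varrho\le C_ke^{c_2\tau}+c_{k+1}Y_0,$$

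uniformly for $\tau\le t$. Consequently,

$$(2c\kappa^2+o(1))(e^{c\tau}-1)\le Y_0(\tau)\le\frac{2c^2\kappa^2+o(1)}{c-c_{k+1}}e^{c\tau}+C_ke^{c_2\tau}+e^{b+c_{k+1}\tau}.$$

If $c_{k+1}<\gamma c/2$, the last two terms are exponentially smaller than $e^{ct}$. Both claims follow on letting first $t\to\infty$ and then $k\to\infty$. ∎

The shape of the crest is described by the entire function

$$F(\zeta)=\frac{e^{(1-\gamma)\zeta}}{1-\gamma}-\frac{2e^{-\gamma\zeta}}\gamma-\frac{e^{-(1+\gamma)\zeta}}{1+\gamma},\qquad F'(\zeta)=e^{(1-\gamma)\zeta}(1+e^{-\zeta})^2.$$

Let $\Omega$ be the strip $|\operatorname{Im}\zeta|<(1+\gamma)\pi$ with the two slits $(-\infty,0]\pm i\pi$ removed. Let $\Omega_\eta$ consist of the points of $\Omega$ at distance greater than $\eta$ from the slits.

**Proposition 5.2.** *For each $\eta\in(0,1)$ there is a $\delta>0$ with the following property. For large $t$, the functions $X(t,z)$ and $q(t,z)$ extend holomorphically to $\zeta\in\Omega_\eta$, $|\operatorname{Re}\zeta|<\delta t$. Uniformly on this set,*

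$$\frac{dX}{d\zeta}=\ell(t)F'(\zeta)(1+o(1)),\qquad q=\frac c{1+e^\zeta}+o(1).$$

*Proof.* By (2.1) and (2.2), the functions $Y=e^X$ and $Z=qe^{-X}$ solve

$$Y_z=e^{z+2Q},\qquad Z_z=\nu'e^{-2Q},\qquad Q(\tau,z)=\int_0^\tau YZ.\tag{5.3}$$

This is a holomorphic differential equation in $C[0,t]^2$. Its solution can be continued along a path for as long as it stays bounded. We continue it from $b$, first vertically and then horizontally to the left, and compare it with

$$Q^0=\log(1+\sigma(\tau)\nu(z)),\qquad Z^0=\frac{\nu(z)}{1+\sigma(\tau)\nu(z)}.$$

These functions satisfy $Z^0_z=\nu'e^{-2Q^0}$ and $Q^0=\int_0^\tau Y_0Z^0$.

On our paths, (5.1) and Lemma 5.1 give $|\nu'|\le C|\nu|$ and $\sigma(t)\nu=e^{-\zeta}(1+o(1))$. Since $\Omega_\eta$ is invariant under translation to the right, we also have

$$|1+\sigma(\tau)\nu|\ge C^{-1}(1+\sigma(\tau)|\nu|),\qquad\tau\le t.$$

Here and below, $C$ may depend on $\eta$ but not on $\delta$.

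Put $E(z)=\sup_{\tau\le t}|Q-Q^0|$. Both $Z(\tau,b)$ and $Z^0(\tau,b)$ lie in $[0,\nu(b)]$. Hence $E(b)\le\sigma(t)\nu(b)\le Ce^{-\beta ct/2}$. As long as $E\le1$ along the path, (5.3) implies

$$|Y-Y_0|\le Cte^{b+2\delta t},\qquad|Z|\le Ce^{(\delta-c)t},\tag{5.4}$$

and

$$|Z-Z^0|\le\nu(b)+C\int_b^z\frac{E\,|\nu|\,|dz'|}{(1+\sigma(\tau)|\nu|)^2}.\tag{5.5}$$

Now $Q-Q^0=\int_0^\tau\bigl((Y-Y_0)Z+Y_0(Z-Z^0)\bigr)$. Using $Y_0\,d\tau=d\sigma$ and $e^{b-ct}\le Ce^{-\gamma ct/2}$, we obtain

$$E(z)\le Ct^2e^{-\gamma ct/2+3\delta t}+C\int_b^zE\,\frac{\sigma(t)|\nu|}{1+\sigma(t)|\nu|}\,|dz'|.$$

The integral of the last fraction along the path is at most $C(1+\delta t)$. Gronwall's inequality therefore gives

$$E\le Ct^2e^{-\gamma ct/2+C\delta t}.$$

For small $\delta$ this tends to zero. The solution thus exists along all our paths, and it defines a holomorphic function on the region they sweep out.

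At $\tau=t$, (5.4) and (5.5) give $Y=Y_0(1+o(1))$ and $Y_0(Z-Z^0)=o(1)$. Extending $X$ as $\log Y$ and $q$ as $YZ$, we get

$$X_z=\frac{e^z(1+e^{-\zeta})^2}{Y_0(t)}(1+o(1)),\qquad q=\frac{Y_0(t)}{\sigma(t)}\,\frac1{1+e^\zeta}+o(1).$$

It remains to use Lemma 5.1 and (5.2). ∎

The function $F$ is an increasing bijection of $\mathbb R$. Let $G$ be its inverse, and put

$$x_*=F(i\pi)=\frac{2e^{i\pi(1-\gamma)}}{\gamma(1-\gamma^2)},\qquad R=\operatorname{Im}x_*=\frac{2\sin\pi\gamma}{\gamma(1-\gamma^2)}.$$

**Lemma 5.3.** *The function $G$ extends holomorphically to $|\operatorname{Im}x|<R$, with $|\operatorname{Im}G|<\pi$. Moreover, $G(\theta x_*)\to i\pi$ as $\theta\uparrow1$.*

*Proof.* On the strip $0\le\operatorname{Im}\zeta\le\pi$, the map $F$ is proper and its only critical point is $i\pi$. It maps the upper edge into the line $\mathbb Rx_*$.

Continue $G$ from zero along a ray in the upper half-plane. Its values enter the open strip and cannot return to the real axis. The continuation therefore exists until the values reach the upper edge. This can happen only on the ray through $x_*$. It can also happen only at $i\pi$, because near any other point of the edge the preimage of $\mathbb Rx_*$ is the edge itself. Together with reflection, this proves the first claim.

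If the values did not reach $i\pi$, then $G$ would be a nonconstant entire function with bounded imaginary part. This is impossible. ∎

Define the profile $\mathsf m$ on $\mathbb R$ by

$$\mathsf m(F(\zeta))=\frac{2e^{-\gamma\zeta}}{F'(\zeta)^2},\qquad\zeta\in\mathbb R.$$

It is positive and has integral $2$.

**Theorem 5.4.** *Let $m_0\in\mathcal M$ be analytic and satisfy (5.1). Then the following assertions hold as $t\to\infty$:*

(i) *The radius of analyticity satisfies $r(t)\sim R\,\ell(t)$.*

(ii) *There are points $x(t)=ct+\log(2c\kappa^2)+o(1)$ such that*

$$\ell(t)\,m\bigl(t,x(t)+\ell(t)y\bigr)\to c\,\mathsf m(y)$$

*uniformly for $y\in\mathbb R$, together with all derivatives in $y$.*

(iii) *For every $s>3/2$,*

$$\|u(t)\|_{H^s}^2\sim c^2\ell(t)^{3-2s}\int_{\mathbb R}|\xi|^{2s-4}|\hat{\mathsf m}(\xi)|^2d\xi.$$

*Proof.* Put $x(t)=X(t,a_*)-\ell F(0)$, which has the stated asymptotics by Lemma 5.1 and (5.4). Let

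$$\tilde F(\zeta)=\frac{X(t,z)-x(t)}\ell,\qquad\tilde m(y)=\ell\,m(t,x(t)+\ell y).$$

By Proposition 5.2, $\tilde F\to F$ locally uniformly in $\Omega$. Since $m=m_0/J^2$, the same proposition and (5.2) give

$$\tilde m(\tilde F(\zeta))=\frac{2ce^{-\gamma\zeta}}{F'(\zeta)^2}(1+o(1)).\tag{5.6}$$

For complex $\zeta$, the left-hand side is understood as the holomorphic function $\ell m_0/X_z^2$.

Take $\delta$ from Proposition 5.2 for $\eta=1/2$, and fix $R'<R$ and a large number $A$. We divide the real labels into three ranges.

For $|\zeta|\ge\delta t/2$, (3.7) shows that $J/\ell$ is exponentially large. By Lemma 4.2, $\tilde m$ is holomorphic in the disc of radius $R$ around $\tilde F(\zeta)$. By (3.6), each derivative of $\tilde m$ tends to zero uniformly at these points.

For $A\le|\zeta|\le\delta t/2$, we have $|\tilde F'/F'(\zeta)-1|\le1/2$ on a disc of fixed small radius around $\zeta$. This is because $F''/F'$ is bounded for $|\operatorname{Im}\zeta|\le1$. By (5.6), $\tilde m$ is holomorphic and bounded by $C/F'(\zeta)$ on a disc of radius $F'(\zeta)/C$ around $\tilde F(\zeta)$. This radius exceeds $R$ if $A$ is large. Moreover, $|\tilde m^{(k)}(\tilde F(\zeta))|\le C_kF'(\zeta)^{-k-1}$.

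For $|\zeta|\le A$, we use that $\tilde F\circ G$ converges to the identity locally uniformly in $|\operatorname{Im}y|<R$. On any compact rectangle in this strip, $\tilde F$ therefore has a holomorphic inverse for large $t$, and this inverse converges to $G$. Hence $\tilde m$ is holomorphic there and converges to $c\,\mathsf m$.

Letting $A\to\infty$ proves (ii). Since $u_{xx}=u-m$, we have also shown that $r(t)\ge R'\ell(t)$ for large $t$.

Suppose next that $r(t)\ge R''\ell(t)$ for some $R''>R$ along a sequence $t\to\infty$. The function $F-x_*$ has a triple zero at $i\pi$. Arbitrarily close to $i\pi$, there are thus distinct points $\zeta_1,\zeta_2\in\Omega$ with $F(\zeta_1)=F(\zeta_2)$.

By Lemma 5.3, we can join them to the real axis within a domain $D\Subset\Omega$ such that $\sup_D|\operatorname{Im}F|<R''$. For large $t$ in our sequence, the identity theorem gives

$$q(t,z)=\tfrac12(u+u_x)(t,X(t,z)),\qquad\zeta\in D.$$

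By Hurwitz's theorem, there are points $\zeta_2(t)\to\zeta_2$ with $\tilde F(\zeta_2(t))=\tilde F(\zeta_1)$. The values of $q$ at $\zeta_1$ and $\zeta_2(t)$ must agree. Proposition 5.2 then yields $e^{\zeta_1}=e^{\zeta_2}$, which is false. This proves (i).

Finally, $\tilde m-c\,\mathsf m$ is bounded in $L^1$ and tends to zero uniformly with all derivatives. Hence it tends to zero in every $H^k$, and its Fourier transform stays bounded. Since $2s-4>-1$, we may pass to the limit in

$$\ell^{2s-3}\|u(t)\|_{H^s}^2=\int_{\mathbb R}(\ell^2+\xi^2)^{s-2}|\hat{\tilde m}(\xi)|^2d\xi,$$

which gives (iii). ∎

## References

[1] R. F. Barostichi, A. A. Himonas and G. Petronilho, *Global analyticity for a generalized Camassa–Holm equation and decay of the radius of spatial analyticity*, J. Differential Equations 263 (2017), 732–764.

[2] R. Beals, D. H. Sattinger and J. Szmigielski, *Acoustic scattering and the extended Korteweg–de Vries hierarchy*, Adv. Math. 140 (1998), 190–206.

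[3] R. Camassa and D. D. Holm, *An integrable shallow water equation with peaked solitons*, Phys. Rev. Lett. 71 (1993), 1661–1664.

[4] A. Constantin and J. Escher, *Global existence and blow-up for a shallow water equation*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 303–328.

[5] A. Constantin and H. P. McKean, *A shallow water equation on the circle*, Comm. Pure Appl. Math. 52 (1999), 949–982.

[6] P. Deift, L.-C. Li and C. Tomei, *Toda flows with infinitely many variables*, J. Funct. Anal. 64 (1985), 358–402.

[7] J. Eckhardt and A. Kostenko, *The conservative Camassa–Holm flow with step-like irregular initial data*, Proc. Lond. Math. Soc. (3) 130 (2025), e70050.

[8] J. Eckhardt and G. Teschl, *On the isospectral problem of the dispersionless Camassa–Holm equation*, Adv. Math. 235 (2013), 469–495.

[9] A. A. Himonas and G. Petronilho, *Radius of analyticity for the Camassa–Holm equation on the line*, Nonlinear Anal. 174 (2018), 1–16.

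[10] L.-C. Li, *Factorization problem on the Hilbert–Schmidt group and the Camassa–Holm equation*, Comm. Pure Appl. Math. 61 (2008), 186–209.

[11] Y. A. Li and P. J. Olver, *Well-posedness and blow-up solutions for an integrable nonlinearly dispersive model wave equation*, J. Differential Equations 162 (2000), 27–63.

[12] H. P. McKean, *Fredholm determinants and the Camassa–Holm hierarchy*, Comm. Pure Appl. Math. 56 (2003), 638–680.

[13] J. Schiff, *The Camassa–Holm equation: a loop group approach*, Phys. D 121 (1998), 24–43.
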